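# Conservative, Entropy-Stable and Convergent Positivity-Preserving Schemes for Ideal Magnetohydrodynamics on Unstructured Meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheme for multidimensional ideal magnetohydrodynamics (MHD) should be conservative, keep the magnetic field divergence-free, keep density and pressure positive, and be entropy stable. The known high-order schemes with provable positivity and entropy stability give up conservation. We obtain all four properties together, at arbitrarily high order, with an explicit scheme on unstructured triangular or tetrahedral meshes, and we prove that it converges. With polynomials of degree $k\ge3$ and all limiters included, the $L^2$ error for smooth solutions is $O(h^{k+1/2})$. Bounded limits away from vacuum are entropy solutions. The key is a quantitative Lax–Friedrichs splitting property: averaging produces heat proportional to the variance of the magnetic field, and this heat pays for a divergence-free interpolation. The same property gives a conservative, positive and entropy-stable constrained transport scheme on the classical staggered grid. An extension to relativistic MHD is also given.

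## 1. Introduction

We consider the ideal compressible MHD equations on the torus $\mathbb T^d$, $d=2,3$,

$$\partial_tU+\operatorname{div}F(U)=0,\qquad \operatorname{div}B=0. \tag{1.1}$$

The vector $U=(\rho,m,B,E)$ consists of the density, the momentum $m=\rho v$, the magnetic field and the total energy. Both $v$ and $B$ have three components. With $v_\xi=v\cdot\xi$ and $B_\xi=B\cdot\xi$, the flux in the direction $\xi$ is

$$F_\xi(U)=\big(\rho v_\xi,\ \ \rho v_\xi v-B_\xi B+p_{tot}\,\xi,\ \ \xi\times(B\times v),\ \ v_\xi(E+p_{tot})-B_\xi\,v\cdot B\big).$$

Here $p_{tot}=p+|B|^2/2$, and for an ideal gas with $\gamma>1$,

$$p=(\gamma-1)\mathcal E(U),\qquad \mathcal E(U)=E-\frac{|m|^2}{2\rho}-\frac{|B|^2}2 .$$

Constrained transport [8, 2] preserves the divergence constraint. Combined with a conservative energy update, however, it may produce negative pressure [2, 20]. Wu [21] proved that the positivity-preserving (PP) property of a conservative scheme is tied to a discrete divergence-free condition, and obtained a first-order PP scheme on Cartesian meshes. At higher order the usual scaling limiter destroys that condition. The design of a limiter that enforces both requirements was left open in [21, Section 4.2].

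Later work has taken several routes. Wu and Shu [22, 23] achieved positivity with locally divergence-free fields and the nonconservative Godunov–Powell source term. Cao, Wu and Yuan [4] recently added fully discrete entropy inequalities to this framework; see also [15]. Such source terms can produce incorrect jumps [20], and [4] recalls the resulting conflict between entropy stability and conservation. The splitting methods [6, 18, 9] are positive and divergence-free, but they treat the Lorentz force in nondivergence form and are of second order in time. The scheme of [14] is conservative, globally divergence-free and entropy stable at the semidiscrete level.

Closest to the question in [21] is the high-order, globally divergence-free PP method of Yan, Cao and Wu [25]. It uses two overlapping Cartesian meshes, and its positivity theorem concerns cell averages formed with a separately evolved auxiliary field. (A further globally divergence-free PP method, by Liu, Wu and Yuan, is cited in [4]; we have not consulted it.) We know of no scheme, even of first order, that has been proved conservative, globally divergence-free, PP and entropy stable. Nor do we know an error estimate for a PP scheme for (1.1).

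This paper constructs, for each degree $k\ge3$, an explicit scheme on a single unstructured simplicial mesh with the following properties (Theorems 4.1, 5.2 and 5.4).

1. All components of $U$ are locally conserved.
2. The magnetic field is divergence-free in the sense of distributions.
3. The density, and the pressure computed from that same field, are positive at every point. A lower bound on the specific entropy is preserved.
4. For any prescribed finite family of Harten entropies, every total entropy is nonincreasing. Cell entropy inequalities hold up to a tolerance that vanishes with $h$, and bounded limits away from vacuum are entropy solutions.
5. The limited scheme converges to smooth solutions with order $k+\frac12$.

The CFL number and the stencil width do not depend on the solution. The underlying first-order scheme satisfies the cell entropy inequalities exactly, for all Harten entropies (Theorem 3.3).

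We use the linear description of admissibility from [21]. A relative entropy analysis of MHD cell averages appears in [4]. Mollifying before interpolating is familiar from smoothed commuting projections [5]. Our limiter draws on convex limiting [11], Bernstein coefficients [16], electric field limiting [7] and scalar relaxation [19]. The new ingredient is the variance term in Theorem 2.2, and its use to absorb the interpolation error.

Section 2 proves the splitting property. Sections 3 and 4 construct the first-order and high-order schemes, and Section 5 studies convergence. Section 6 concludes. Relativistic MHD is treated in Appendix A.

## 2. Admissible states

### 2.1. Basic properties

The admissible set is $\mathcal G=\{U:\rho>0,\ \mathcal E(U)>0\}$. Put

$$\pi=p^{1/\gamma},\qquad \kappa=\pi/\rho,\qquad \Lambda(\pi)=\frac{\pi^\gamma}{\gamma-1}=\mathcal E,\qquad a(U)=\max\Big\{|v|,\sqrt{\frac{\gamma p}\rho},\frac{|B|}{\sqrt\rho}\Big\}.$$

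The specific entropy is $\gamma\log\kappa$. Since $\mathcal E$ and $\pi$ are concave in $U$, the set

$$\mathcal G_0=\{U\in\mathcal G:\kappa\ge\kappa_0\}$$

is convex for each fixed $\kappa_0>0$.

An *entropy* is a function $\eta=-\rho g(\kappa)$ with $g$ smooth and $g'>0>g''$. This is Harten's family [12], and $g=\log$ gives the physical entropy. Each $\eta$ has a positive definite Hessian on $\mathcal G$. For smooth admissible $U$ with $\operatorname{div}B=0$ it satisfies (see [4])

$$\eta'(U)\cdot\operatorname{div}F(U)=\operatorname{div}(\eta v). \tag{2.1}$$

**Lemma 2.1.** *Let $\pi,\pi_*>0$, $p=\pi^\gamma$, $p_*=\pi_*^\gamma$ and $R=\Lambda(\pi)-\Lambda(\pi_*)-\Lambda'(\pi_*)(\pi-\pi_*)$. Then*

$$|p-p_*|\le2\gamma R+\sqrt{2\gamma pR}.$$

*Proof.* Taylor's formula and a change of variable give $R=\int_{p_*}^p\big((p/q)^{1/\gamma}-1\big)\,dq$. The integrand has the sign of $p-q$ and modulus at least $|p-q|/(\gamma\max\{p,q\})$. Hence

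$$|p-p_*|^2\le2\gamma\max\{p,p_*\}R\le2\gamma\,(p+|p-p_*|)\,R.$$

Solving this quadratic inequality gives the claim. ∎

### 2.2. A quantitative Lax–Friedrichs splitting property

Let $\langle\cdot\rangle$ denote the average over a probability space.

**Theorem 2.2.** *Let $U$ take values in a compact subset of $\mathcal G$, with $a(U)\le a$. Let $\xi$ be a random vector with*

$$a|\xi|\le\frac1{8\gamma},\qquad\langle\xi\rangle=0,\qquad\langle B_\xi\rangle=0. \tag{2.2}$$

*Set $\hat U=\langle U-F_\xi(U)\rangle$ and $w=1-v_\xi$. Then $\hat\rho>0$, $|\hat v|\le2a$, and*

$$\mathcal E(\hat U)\ge\Lambda(\langle w\pi\rangle)+\tfrac14\mathcal D,\qquad \mathcal D=\big\langle\rho|v-\hat v|^2+|B-\hat B|^2\big\rangle. \tag{2.3}$$

*Moreover, every state $U'$ with density $\hat\rho$ and $\mathcal E(U')\ge\mathcal E(\hat U)-\frac14\mathcal D$ is admissible and satisfies*

$$\kappa(U')\ge\inf\kappa(U),\qquad\eta(U')\le\langle w\,\eta(U)\rangle\quad\text{for every entropy }\eta. \tag{2.4}$$

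*Proof.* Put $\lambda=1/(8\gamma)$. Then $|w-1|\le\lambda$ and $\hat\rho=\langle w\rho\rangle>0$. The momentum flux differs from $\rho v_\xi v$ by at most $p_{tot}|\xi|\le\frac32\lambda a\rho$. Therefore $|\hat m|\le a\hat\rho+\frac32\lambda a\langle\rho\rangle\le2a\hat\rho$.

Let $u=v-\hat v$, $b=B-\hat B$ and $n^*=(|\hat v|^2/2,-\hat v,-\hat B,1)$. As in [21, Appendix A.2], direct expansion gives

$$U\cdot n^*+\tfrac12|\hat B|^2=\Lambda(\pi)+\tfrac12\rho|u|^2+\tfrac12|b|^2,$$

$$F_\xi\cdot n^*+\tfrac12\hat v_\xi|\hat B|^2-B_\xi\,\hat v\cdot\hat B=v_\xi\big(\Lambda(\pi)+\tfrac12\rho|u|^2\big)+\tfrac12\hat v_\xi|b|^2+pu_\xi+b\cdot\big(\xi\times(B\times u)\big).$$

Subtract the second identity from the first and average. By (2.2), the left side becomes $\hat U\cdot n^*+\frac12|\hat B|^2=\mathcal E(\hat U)$.

Take $\pi_*=\langle w\pi\rangle$ in Lemma 2.1. Since $\Lambda(\pi)=R+\Lambda'(\pi_*)\pi-p_*$ and $\langle w\rangle=1-\langle u_\xi\rangle$, we have

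$$\langle w\Lambda(\pi)\rangle=\Lambda(\pi_*)+\langle wR\rangle+p_*\langle u_\xi\rangle .$$

It follows that

$$\mathcal E(\hat U)-\Lambda(\pi_*)=\Big\langle w\big(R+\tfrac12\rho|u|^2\big)+\tfrac12(1-\hat v_\xi)|b|^2-(p-p_*)u_\xi-b\cdot\big(\xi\times(B\times u)\big)\Big\rangle .$$

Now $|\hat v_\xi|\le2\lambda$ and $|u_\xi|\le3\lambda$. Lemma 2.1 and Young's inequality give

$$|(p-p_*)u_\xi|\le6\gamma\lambda R+\lambda\big(R+\tfrac12\rho|u|^2\big),\qquad |b||\xi||B||u|\le\tfrac\lambda2\big(\rho|u|^2+|b|^2\big).$$

The remaining coefficient of $R$ is at least $1-2\lambda-6\gamma\lambda\ge0$. The coefficients of $\rho|u|^2$ and $|b|^2$ are at least $(1-3\lambda)/2\ge\frac14$. This proves (2.3).

For $U'$ we obtain $\pi(U')\ge\langle w\pi\rangle$, that is, $\kappa(U')\ge\langle w\rho\kappa\rangle/\langle w\rho\rangle$. Since $g$ is increasing and concave, Jensen's inequality yields (2.4). ∎

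In the same notation, $B\times v-\hat B\times\hat v=B\times u+b\times\hat v$. Thus the electric field obeys

$$|B\times v-\hat B\times\hat v|\le3a\big(\rho|u|^2+|b|^2\big)^{1/2}. \tag{2.5}$$

## 3. First-order positivity-preserving schemes

### 3.1. Discrete spaces and conservative updates

Fix $k\ge1$ and a shape-regular, quasi-uniform family of conforming simplicial meshes with maximal diameter $h$. The letter $c$ denotes constants that depend only on $d$, $k$, $\gamma$, the mesh regularity, and the kernel and Runge–Kutta method fixed below. A bar denotes a cell average. On each cell $K$ we use a quadrature average $Q_K$, mapped from a reference cell, with nodes in $K$, positive weights and exactness of degree $2k+1$.

Let $V_h$ be the space of $\mathbb R^8$-valued piecewise polynomials of degree $k$ with $\operatorname{div}B=0$ in distributions. The *control values* of a polynomial on $K$ are its Bernstein coefficients. All its values on $K$ lie in their convex hull. Let $V_h^+$ consist of the elements of $V_h$ whose control values lie in $\mathcal G_0$.

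Let $P$ be the cellwise $L^2$ projection onto polynomials of degree $k$. On $(B_1,\dots,B_d)$, let $\Pi$ be the Raviart–Thomas interpolation of index $k$ followed by $P$. On the other components let $\Pi=P$. Call a function *moment-free* if it is orthogonal on every cell to the polynomials of degree $k-1$. The following facts are standard [3].

- $\Pi$ acts cell by cell, is bounded in the maximum norm, and reproduces polynomials of degree $k$.
- $\Pi f-f$ is moment-free, and $\|\Pi f-f\|_{L^2(K)}\le ch^j|f|_{H^j(K)}$ for $1\le j\le k+1$.
- If $f$ is cellwise continuous and its magnetic part is divergence-free, then $\Pi f\in V_h$.

**Definition 3.1.** A *flux field* is a family $\mathcal F=(\mathcal F_1,\dots,\mathcal F_d)$ of $\mathbb R^8$-valued functions with two properties. First, $\mathcal F$ and its distributional divergence are cellwise continuous. Second, the $B_j$-component of $\mathcal F_i$ is antisymmetric in $i,j\le d$.

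Given $U\in V_h$ and a time step $\tau$, we call $U'\in V_h$ a *conservative update with flux* $\mathcal F$ if $U'-\Pi(U-\tau\operatorname{div}\mathcal F)$ has zero magnetic part and zero cell averages.

For such an update, $\mathcal F\cdot n$ is single-valued on faces and

$$\bar U'_K=\bar U_K-\frac\tau{|K|}\int_{\partial K}\mathcal F\cdot n. \tag{3.1}$$

By antisymmetry, the magnetic part of $\operatorname{div}\mathcal F$ is always divergence-free.

*Remark 3.2.* Pointwise admissibility on $K$ forces $\frac12\overline{|B-\bar B_K|^2}<\mathcal E(\bar U_K)$. Suppose that $\bar B\cdot n$ jumps across a face and that the two adjacent internal energies are small enough. Then no admissible element of $V_h$ has these cell averages. Admissibility of the averages alone is therefore insufficient, and a surplus as in (2.3) is needed.

### 3.2. Simplicial meshes

Fix a smooth radial probability density $\phi$ on $\mathbb R^d$, supported in the unit ball, with Fourier transform $\hat\phi\ge0$. The self-convolution of a radial bump is an example. Like every nonnegative function with bounded second derivatives, it satisfies $|\nabla\phi|^2\le c\phi$.

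Put $\sigma=\int y_1^2\phi\,dy$, and let $\psi$ be the compactly supported solution of $\nabla\psi=-y\phi/\sigma$. Integration by parts gives $\int\psi=1$. With $r=Nh$ and $N\ge1$, define

$$\Phi f(x)=\int\phi(y)f(x+ry)\,dy,\qquad\Psi f(x)=\int\psi(y)f(x+ry)\,dy,$$

$$J_if(x)=r\int_0^1\!\!\int y_i\,\phi(y)f(x+try)\,dy\,dt .$$

These are convolutions with integrable kernels, and

$$\partial_i\Psi f=\frac1{\sigma r}\int y_i\,\phi(y)f(x+ry)\,dy,\qquad\operatorname{div}Jf=\Phi f-f. \tag{3.2}$$

Let $\mathcal J_iU$ be $J_iU$ with its $B_j$-component replaced by $J_iB_j-J_jB_i$ for $j\le d$. If $U$ is cellwise continuous and $\operatorname{div}B=0$, then $\mathcal JU$ is a flux field and $\operatorname{div}\mathcal JU=\Phi U-U$.

Given $U\in V_h^+$, the first-order scheme has three steps.

1. On each cell, replace $\rho$, $m$ and $E-|B|^2/2$ by their averages, and leave $B$ unchanged. Call the result $U^\circ$.
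2. Set $W=\Phi U^\circ-\tau\operatorname{div}\Psi F(U^\circ)$.
3. On each cell $K$, let $\hat U=\bar W_K$ and $\beta=(\Pi W)_B-\hat B$, and set

$$U^L=\hat U+(0,\,0,\,\beta,\,\hat B\cdot\beta). \tag{3.3}$$

**Theorem 3.3.** *There is a constant $N_0$, depending only on $d$, $k$, $\phi$ and the mesh regularity, with the following property. Let $N\ge N_0$, $U\in V_h^+$, $a=\sup a(U^\circ)$ and*

$$\tau a\le\frac{\sigma r}{8\gamma}. \tag{3.4}$$

*Then $U^L\in V_h^+$, and $U^L$ is a conservative update with flux $\mathcal F^L=\Psi F(U^\circ)-\tau^{-1}\mathcal JU^\circ$. For every entropy and every cell,*

$$Q_K\eta(U^L)\le Q_K\eta(U)-\frac\tau{|K|}\int_{\partial K}\mathcal Q\cdot n,\qquad\mathcal Q=\Psi\big((\eta v)(U^\circ)\big)-\tau^{-1}J\eta(U^\circ). \tag{3.5}$$

*Proof.* We have $W=U^\circ-\tau\operatorname{div}\mathcal F^L$. The difference $U-U^\circ$ has zero magnetic part and zero averages, and $\beta$ has zero average. Hence $U^L$ lies in $V_h$ and is a conservative update with flux $\mathcal F^L$.

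The field-free state $U^\flat=(\rho,m,0,E-|B|^2/2)$ has the same density, velocity and pressure as $U$. Step 1 replaces it by $Q_KU^\flat$. By convexity,

$$U^\circ\in\mathcal G_0\quad\text{and}\quad\eta(U^\circ)\le Q_K\eta(U)\quad\text{on }K. \tag{3.6}$$

Give $K\times\mathbb R^d$ the probability measure $|K|^{-1}\phi(y)\,dx\,dy$. Consider the random state $U^\circ(x+ry)$ and the vector $\xi=\tau y/(\sigma r)$. By (3.2),

$$W(x)=\int\phi(y)\,\big[U^\circ-F_\xi(U^\circ)\big](x+ry)\,dy,\qquad\int\phi(y)\,\xi\cdot B(x+ry)\,dy=\tau\operatorname{div}\Psi B=0 .$$

Thus (2.2) holds, and Theorem 2.2 applies with $\hat U=\bar W_K$. Denote its variance by $\mathcal D_K$.

We next bound $\beta$ in terms of $\mathcal D_K$. Since $\int\phi\,\xi\,dy=0$,

$$W_B(x)-\hat B=\int\phi(y)\,\big[b-\xi\times(B\times v^\circ-\hat B\times\hat v)\big](x+ry)\,dy .$$

Differentiate in $x$, moving the derivative onto $\phi$ and $\phi\xi$. Then (2.5), the bound $|\nabla\phi|+\phi\le c\sqrt\phi$ and the Cauchy–Schwarz inequality give

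$$|\nabla W_B(x)|^2\le\frac c{r^2}\int\phi(y)\,\big(\rho^\circ|u|^2+|b|^2\big)(x+ry)\,dy .$$

Average this over $K$. By equivalence of norms on polynomials, the interpolation estimate and Poincaré's inequality, every control value $\beta_\alpha$ of $\beta$ satisfies

$$|\beta_\alpha|^2\le\frac{ch^2}{|K|}\int_K|\nabla W_B|^2\le cN^{-2}\mathcal D_K. \tag{3.7}$$

Choose $N_0$ so that the right side is at most $\mathcal D_K/4$. Formula (3.3) is affine in $\beta$, so the corresponding control value of $U^L$ has density $\hat\rho$ and internal energy

$$\mathcal E(\hat U)-\tfrac12|\beta_\alpha|^2\ge\mathcal E(\hat U)-\tfrac18\mathcal D_K. \tag{3.8}$$

By concavity, the same lower bound holds throughout $K$. Now (2.4) gives $U^L\in V_h^+$ and $\eta(U^L)\le\langle w\eta(U^\circ)\rangle$ on $K$. By (3.2), this last average is the cell average of $\eta(U^\circ)-\tau\operatorname{div}\mathcal Q$. Together with (3.6), this proves (3.5). ∎

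*Remark 3.4.* Condition (3.4) is an ordinary CFL condition. Indeed, $\sup_K|B|^2\le c\,\overline{|B|^2}$ and $p^\circ\le\bar p+\frac{\gamma-1}2\overline{\rho|v|^2}$, so $a\le c\sup a(U)$. Because $F(U^\circ)$ is piecewise polynomial, the convolutions reduce to sparse matrices determined by the mesh. Rough divergence-free initial data $U_0$, with values in a compact subset of $\mathcal G_0$, are mapped into $V_h^+$ by Step 3 with $W=\Phi U_0$. The proof is the same, with $\xi=0$.

### 3.3. Staggered Cartesian meshes

On a Cartesian mesh, one layer of neighbors suffices. Consider cubes of side $h$ in three dimensions. The two-dimensional scheme is obtained from data independent of $x_3$.

The unknowns are $\rho_K,m_K,E_K$ in each cube and a normal field $\mathsf b$ on each face, with zero net flux out of every cube. Let $\mathsf b_i^\pm$ be the values on the two faces of $K$ normal to the $i$th axis, and put

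$$B_{K,i}=\tfrac12(\mathsf b_i^++\mathsf b_i^-),\qquad s_{K,i}=\tfrac12(\mathsf b_i^+-\mathsf b_i^-),\qquad p_K=(\gamma-1)\big(\mathcal E(U_K)-\tfrac12|s_K|^2\big).$$

Positivity of $p_K$ implies positivity of the usual pressure $(\gamma-1)\mathcal E(U_K)$.

At each vertex $z$ of $K$, define a corner state from $\rho_K$, $v_K$, $p_K$ and the values $\mathsf b$ on the three faces of $K$ through $z$. The eight corner states have mean $U_K$. For a face $S$ with normal $n$, let $f_S$ be the mean of $F_n$ over the eight corner states that touch $S$ from the two adjacent cubes. Braces $\{\cdot\}_S$ denote the mean over these two cubes.

On each edge, let $\mathsf e$ be the tangential component of the mean of $B_K\times v_K$ over the four adjacent cubes. Let $\mathsf e_S$ be the vector tangent to $S$ whose components are the means of $\mathsf e$ over the pairs of parallel edges of $S$. Finally, let $\mathcal A$ be the average over the 27 translations by $h\{-1,0,1\}^3$. With the usual staggered curl and outward normals, the scheme is

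$$\mathsf b'=\mathcal A\mathsf b-\tau\operatorname{curl}_h\mathsf e,\qquad\Delta_S=n\times\mathsf e_S-f_S^B,$$

$$(\rho,m,E)'_K=\mathcal A(\rho,m,E)_K-\frac\tau h\sum_{S\subset\partial K}\big(f_S^\rho,\ f_S^m,\ f_S^E+\{B\}_S\cdot\Delta_S\big). \tag{3.9}$$

It is conservative and preserves the staggered divergence constraint. Corrections of the Poynting flux in a similar spirit are proposed in [17, 1].

**Theorem 3.5.** *There is $\nu_0>0$, depending only on $\gamma$, with the following property. Suppose that all $\rho_K,p_K$ are positive and that $\nu=\tau a/h\le\nu_0$, where $a$ bounds $a(\cdot)$ on the corner states. Then (3.9) gives $\rho'_K,p'_K>0$ and $\kappa'_K\ge\min_L\kappa_L$. For every entropy, evaluated from $\rho_K$ and $p_K$,*

$$\eta'_K\le\mathcal A\eta_K-\frac\tau h\sum_{S\subset\partial K}\{\eta v\}_S\cdot n .$$

*Proof.* Give equal probability to the 216 corner states of the 27 cubes around $K$. For the corner $z$ of a cube $L$, let $\xi$ be $27\tau/h$ times the sum of the outward normals of those faces $S$ of $K$ with $z\in S\subset L$. Then $\langle F_\xi\rangle=\frac\tau h\sum_Sf_S$ and $\langle\xi\rangle=0$. The divergence constraint gives $\langle B_\xi\rangle=0$. Thus Theorem 2.2 applies for small $\nu$, and

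$$U'_K=\hat U-\frac\tau h\sum_S\big(0,\,0,\,\Delta_S,\,\{B\}_S\cdot\Delta_S\big).$$

By (2.5), each of the 216 values of $B\times v$ lies within $ca\sqrt{\mathcal D}$ of $\hat B\times\hat v$. Hence $|\Delta_S|\le ca\sqrt{\mathcal D}$ and $|s'_K-\mathcal As_K|\le c\nu\sqrt{\mathcal D}$. Since also $|\{B\}_S-\hat B|\le c\sqrt{\mathcal D}$, we obtain

$$\mathcal E(U'_K)=\mathcal E(\hat U)-\frac\tau h\sum_S(\{B\}_S-\hat B)\cdot\Delta_S-\frac12\Big|\frac\tau h\sum_S\Delta_S\Big|^2\ge\mathcal E(\hat U)-c\nu\mathcal D .$$

Consider a row of three cubes in direction $i$, with face values $\mathsf b_0,\dots,\mathsf b_3$. The mean of $s_i$ over the row is $(\mathsf b_3-\mathsf b_0)/6$. The mean of $(B_i-\hat B_i)^2$ over its corner states is at least

$$\tfrac16\big[(\mathsf b_0-\hat B_i)^2+(\mathsf b_3-\hat B_i)^2\big]\ge\tfrac1{12}(\mathsf b_3-\mathsf b_0)^2 .$$

Averaging over the nine rows and summing over $i$ gives $|\mathcal As_K|^2\le\mathcal D/3$. Therefore

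$$\mathcal E(U'_K)-\tfrac12|s'_K|^2\ge\mathcal E(\hat U)-(\tfrac16+c\nu)\mathcal D .$$

For $c\nu\le1/12$, all the claims follow from (2.4). ∎

## 4. High-order positivity-preserving schemes

### 4.1. A conservative divergence-free limiter

We return to simplicial meshes. Fix a finite family $\mathcal H$ of entropies, a tolerance $\varepsilon\ge0$ and a number $M>0$. The total entropy is $\mathcal S_\eta(U)=\sum_K|K|\,Q_K\eta(U)$.

Let $U^H$ be *any* conservative update of $U$, with flux $\mathcal F^H$. By Definition 3.1,

$$U^H-U^L=-\tau\,\Pi\operatorname{div}(\mathcal F^H-\mathcal F^L)+Y,$$

where $Y$ has zero magnetic part and zero cell averages. For a vertex $z$, let $\varphi_z$ be the piecewise linear hat function and $\Omega_z$ its support. Define

$$\Delta_z=-\tau\,\Pi\operatorname{div}\big(\varphi_z(\mathcal F^H-\mathcal F^L)\big)+\frac{\mathbf 1_{\Omega_z}Y}{d+1},\qquad U_z(\theta)=U^L+(d+1)\,\theta\,\Delta_z .$$

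The product of $\varphi_z$ and a flux field is again a flux field. Hence $\Delta_z$ belongs to $V_h$, is supported in $\Omega_z$, and has zero integral. Moreover, $\sum_z\Delta_z=U^H-U^L$.

Let $\theta_z$ be the largest $\theta\in[0,1]$ that satisfies the following conditions.

- **(L1)** On $\Omega_z$, the control values of $U_z(\theta)$ lie in $\mathcal G_0$ and have density at least $\rho^L/2$.
- **(L2)** $\sum_{K\subset\Omega_z}|K|\,Q_K\big[\eta(U_z(\theta))-\eta(U^L)\big]\le\varepsilon\tau|\Omega_z|$ for all $\eta\in\mathcal H$.
- **(L3)** The face averages of $\theta\varphi_z(\mathcal F^H-\mathcal F^L)\cdot n$ have modulus at most $M$.

These conditions are closed and convex in $\theta$, and they hold at $\theta=0$. The new solution is

$$U'=U^L+\vartheta\sum_z\theta_z\Delta_z, \tag{4.1}$$

where $\vartheta$ is the largest number in $[0,1]$ for which

$$\mathcal S_\eta(U')\le\mathcal S_\eta(U)\quad\text{for all }\eta\in\mathcal H. \tag{4.2}$$

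**Theorem 4.1.** *Under the hypotheses of Theorem 3.3, the state $U'$ is well defined, belongs to $V_h^+$ and satisfies (4.2). It is a conservative update with flux*

$$\mathcal F=\mathcal F^L+\vartheta\sum_z\theta_z\varphi_z\,(\mathcal F^H-\mathcal F^L).$$

*For each $\eta\in\mathcal H$ there are numbers $\Xi_{KL}=-\Xi_{LK}$, vanishing unless $K$ and $L$ share a vertex, such that*

$$Q_K\eta(U')\le Q_K\eta(U)-\frac\tau{|K|}\int_{\partial K}\mathcal Q\cdot n+\frac1{|K|}\sum_L\Xi_{KL}+\varepsilon\tau. \tag{4.3}$$

*Proof.* For every $\vartheta\in[0,1]$, the value $\vartheta\theta_z$ satisfies (L1)–(L3). On each cell,

$$U'=\frac1{d+1}\sum_{z\in K}U_z(\vartheta\theta_z). \tag{4.4}$$

Hence $U'\in V_h^+$. Summing (3.5) over the cells shows that $\vartheta=0$ satisfies (4.2), so a largest $\vartheta$ exists. The formula for the flux follows from the definition of $\Delta_z$.

Put $d_{z,K}=Q_K[\eta(U_z(\vartheta\theta_z))-\eta(U^L)]$ and

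$$\Xi_{KL}=\frac1{d+1}\sum_{z\in K\cap L}\frac{|K||L|}{|\Omega_z|}\,(d_{z,K}-d_{z,L}). \tag{4.5}$$

By (4.4), convexity and (L2),

$$Q_K\eta(U')-Q_K\eta(U^L)\le\frac1{d+1}\sum_{z\in K}d_{z,K}\le\frac1{|K|}\sum_L\Xi_{KL}+\varepsilon\tau .$$

Adding (3.5) gives (4.3). ∎

### 4.2. The high-order update

Let $k\ge3$. Fix an explicit Runge–Kutta method of order at least $2k-1$, with $s$ stages, coefficients $\alpha_{jl}$ and weights $\alpha_{s+1,l}$. It need not be strong stability preserving. Let $P^Q$ be the projection onto polynomials of degree $k$ in the inner product defined by $Q_K$. Define

$$G=I-(I-\Phi)^k,\qquad\tilde\Pi f=\Pi f+\big(0,\,0,\,0,\ \bar B_K\cdot(\Pi f-Pf)_B\big)\ \text{ on }K,$$

where $\bar B_K$ is the average field of the current solution $U$. The operator $\tilde\Pi$ has the three properties listed for $\Pi$, with constants that depend on $\max_K|\bar B_K|$. Set

$$U_{(j)}=\tilde\Pi\,G\Big[U-\tau\sum_{l<j}\alpha_{jl}\operatorname{div}P^QF(U_{(l)})\Big],\quad1\le j\le s+1,\qquad U^H=U_{(s+1)}. \tag{4.6}$$

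The stages need not be admissible. At a node where $\rho\le0$ we put $F=0$. Since $G-I=(\Phi-I)(I-\Phi)^{k-1}$, the state $U^H$ is a conservative update with flux

$$\mathcal F^H=G\sum_l\alpha_{s+1,l}\,P^QF(U_{(l)})-\tau^{-1}\mathcal J(I-\Phi)^{k-1}U .$$

The **complete scheme** maps $U^n$ to $U^{n+1}=U'$ through (3.3), (4.6) and (4.1), with

$$\tau_n=\frac{\nu r}{\sup a\big((U^n)^\circ\big)},\qquad0<\nu\le\frac\sigma{8\gamma},\qquad N\ge N_0. \tag{4.7}$$

By Theorem 4.1, it is defined for all $n$ whenever $U^0\in V_h^+$. Apart from the two scalars $\tau_n$ and $\vartheta$, each step is local.

## 5. Convergence

From now on $N$, $\nu$, $M$, $\kappa_0$ and $\mathcal H$ are fixed as $h\to0$. The constants $C$ and $O(\cdot)$ may depend on them and on the solution, but not on $h$ or $n$. The constants $c$ remain independent of $N$, $\nu$ and the solution.

### 5.1. Weak solutions

**Lemma 5.1.** *Let $\tau$ be comparable to $h$, and let $U_*$ be a constant state in a fixed compact subset of $\mathcal G$. Suppose that $|U-U_*|\le o$ within distance $cr$ of $K$, with $c$ large enough and $o$ small. Then on $K$,*

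$$U^\circ,\ U^L,\ U^H=U_*+O(o),\qquad\mathcal F^L,\ \mathcal F^H=F(U_*)+O(o),\qquad\mathcal Q=(\eta v)(U_*)+O(o),\qquad\Delta_z=O(o).$$

*Proof.* The operators $\Pi,\tilde\Pi,P^Q,\Phi,\Psi,G$ fix constants, while $r\partial_i\Psi$, $r\partial_iG$ and $r^{-1}J_i$ annihilate them. All are local and uniformly bounded in the maximum norm. This gives the first three claims, and also $\tau\operatorname{div}\mathcal F^L=O(o)$ and $\tau\operatorname{div}\mathcal F^H=O(o)$. The last claim follows from the product rule and $\tau|\nabla\varphi_z|\le C$. ∎

**Theorem 5.2.** *Let $h\to0$ and $\varepsilon\to0$. Suppose that the solutions of the complete scheme, extended as step functions in time, stay in a compact subset of $\mathcal G$ and converge in $L^1$, together with their initial data. Then the limit is a weak solution of (1.1), and $\partial_t\eta+\operatorname{div}(\eta v)\le0$ for all $\eta\in\mathcal H$.*

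*Proof.* By (4.7), $\tau_n$ is comparable to $h$. Let $o_K^n$ be the oscillation of $U^n$ on the neighborhood in Lemma 5.1. By equivalence of norms on polynomials, $\sum_{n,K}\tau_n|K|o_K^n$ is bounded by a multiple of the spatial $L^1$ modulus of continuity at scale $Ch$. It tends to zero because the solutions converge in $L^1$.

The face averages of $\mathcal F\cdot n$ are bounded by (L3). The states $U_z(\vartheta\theta_z)$ stay in a compact subset of $\mathcal G$: (L1) bounds their density and pressure from below, and (4.4) bounds their density and energy from above. So the numbers $d_{z,K}$ are bounded as well. These bounds and Lemma 5.1 show that the following quantities are $O(o_K^n)$, whether or not $o_K^n$ is small:

- the face averages of $(\mathcal F-F(\bar U_K^n))\cdot n$ and of $(\mathcal Q-(\eta v)(\bar U^n_K))\cdot n$;
- $Q_K\eta(U^n)-\eta(\bar U_K^n)$ and $\Xi_{KL}/|K|$.

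Multiply (3.1) and (4.3) by the cell integrals of a smooth test function, nonnegative in the second case, and sum by parts. The face fluxes are single-valued and $\Xi_{KL}$ is antisymmetric, so each is multiplied by an $O(h)$ difference of the test function. The weak formulations therefore hold up to $O\big(h+\varepsilon+\sum\tau_n|K|o_K^n\big)$. The constraint $\operatorname{div}B=0$ passes to the limit directly. ∎

### 5.2. Smooth solutions

The proof combines a dissipativity argument in the manner of Kreiss [13] with the usual a priori induction for nonlinear systems [26]. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. Put $D=(I-\Phi)^{k/2}$, so that $G=I-D^2$ and $0\le G\le I$. Define

$$\|f\|_D=\|Df\|+h^{1/2}\|f\|,\qquad\|f\|_*=\sup_{g\ne0}\frac{(f,g)}{\|g\|_D}.$$

For $h\le1$,

$$\|f\|_D\le2\|f\|\le4\|f\|_*\le4h^{-1/2}\|f\|. \tag{5.1}$$

Let $G'$ stand for any of $G,\ r\partial_1G,\dots,r\partial_dG$. These Fourier multipliers have norm at most $c$ in all three norms.

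**Lemma 5.3.**

1. *If $f$ is moment-free, then $\|f\|_*\le c\|f\|$.*
2. *$\|(\Pi-I)G'f\|_*\le cN^{-k}\|f\|_D$. For bounded $\bar B_K$, the same holds for $\tilde\Pi$ with a constant $C$.*
3. *For a smooth matrix function $A(x)$, the commutators $[D,A]$ and $[G',A]$ are $O(h)$ on $L^2$. Multiplication by $A$ has norm at most $\sup|A|+Ch^{1/2}$ in $\|\cdot\|_D$ and in $\|\cdot\|_*$.*

*Proof.* The symbol of $D$ at frequency $\omega$ is comparable to $\min\{1,r|\omega|\}^k$. Split $g=g_0+g_1$, where $g_0$ contains the frequencies $|\omega|\le1/r$. For moment-free $f$,

$$|(f,g)|\le\|f\|\big(ch^k|g_0|_{H^k}+\|g_1\|\big)\le c\|f\|\,\|Dg\| .$$

This proves part 1. The symbol of $G'$ decays rapidly, so $h^k|G'f|_{H^k}\le cN^{-k}\|Df\|$. Part 2 follows from this, the interpolation estimate and part 1.

For a multiplier with symbol $\mu(r\omega)$, Young's inequality for Fourier series bounds its commutator with $A$ by $r\operatorname{Lip}(\mu)\sum_\omega|\omega||\hat A(\omega)|$. The symbols of $D$ and $G'$ are Lipschitz, which gives the commutator bounds. The bound in $\|\cdot\|_D$ follows, and the bound in $\|\cdot\|_*$ follows by duality. ∎

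**Theorem 5.4.** *Let $k\ge3$. There are constants $N_1$ and $\nu_1>0$, depending only on $d$, $k$, $\gamma$, $\phi$, the Runge–Kutta method and the mesh regularity, with the following property. Fix $N\ge N_1$ and $0<\nu\le\nu_1$. Choose $\varepsilon=\varepsilon(h)$ with $\varepsilon/h\to\infty$, for example $\varepsilon=h^{1/2}$.*

*Let $\mathcal U$ be a $C^\infty$ admissible solution of (1.1) on $[0,t_*]$, let $0<\kappa_0<\min\kappa(\mathcal U(0))$, and let $U^0=\Pi\,\mathcal U(0)$. Then, for all sufficiently small $h$, the time steps of the complete scheme are comparable to $h$ up to time $t_*$, and*

$$\max_{t_n\le t_*}\|U^n-\mathcal U(t_n)\|\le Ch^{k+1/2}.$$

*Proof.* The exact flow transports $\kappa$, so $\kappa(\mathcal U)>\kappa_0$ at all times. For small $h$ we have $U^0\in V_h^+$. Consider one step with $t_{n+1}\le t_*$. Write $\mathcal U$ for $\mathcal U(t_n)$, and put

$$e=U^n-\mathcal U,\qquad\delta=\|e\|+h^{k+1},\qquad\mathcal R=h^{1/2}\|e\|+h^{k+1}.$$

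Assume inductively that $\|e\|\le h^{k+1/4}$. If $f$ is a piecewise polynomial of degree $k$ minus a uniformly smooth function, the inverse inequality gives

$$\sum_K|K|\,\|f\|^2_{L^\infty(K)}\le C\big(\|f\|+h^{k+1}\big)^2. \tag{5.2}$$

In particular, $\|e\|_\infty\le Ch^{-d/2}\delta=O(h^{7/4})$. Hence $\sup a((U^n)^\circ)=\sup a(\mathcal U)+O(h)$, and $\tau$ is comparable to $h$. Fix a point $x_K$ in each cell.

**Step 1. Error equations.** Define smooth stages by

$$\mathcal U_{(j)}=\mathcal U-\tau\sum_{l<j}\alpha_{jl}\operatorname{div}F(\mathcal U_{(l)}).$$

Their magnetic fields are divergence-free. Taylor expansion in $\tau$ and the order conditions give $\mathcal U_{(s+1)}=\mathcal U(t_{n+1})+O(h^{2k})$. The errors $e_j=U_{(j)}-\mathcal U_{(j)}$ satisfy

$$e_j=\tilde\Pi G\Big[e-\tau\sum_{l<j}\alpha_{jl}\operatorname{div}f_l\Big]+(\tilde\Pi G-I)\,\mathcal U_{(j)},\qquad f_l=P^QF(U_{(l)})-F(\mathcal U_{(l)}). \tag{5.3}$$

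On smooth functions $G=I+O(h^{2k})$. So the last term in the equation for $e_j$ is a moment-free function of size $O(h^{k+1})$, plus $O(h^{2k})$. Induction on $j$, using (5.2), gives $\|e_j\|\le C\delta$ and $\|e_j\|_\infty=o(h)$.

On $K$, put $F'_K=F'(\mathcal U(x_K))$. Since $P^Qe_l=e_l-(P^Q-I)\mathcal U_{(l)}$, we have

$$f_l=F_K'e_l+(P^Q-I)\big[F(\mathcal U_{(l)})-F_K'\,\mathcal U_{(l)}\big]+O\big(h\|e_l\|_{L^\infty(K)}\big).$$

The projections $P^Q$ and $P$ agree on polynomials of degree $k+1$. Therefore

$$f_l=F'(\mathcal U)e_l+f_l'+f_l'',\qquad f_l'\text{ moment-free},\quad\|f_l'\|\le Ch^{k+1},\quad\|f_l''\|\le Ch\delta. \tag{5.4}$$

By (5.1) and Lemma 5.3, the contributions of $f_l'$, $f_l''$ and $(\tilde\Pi G-I)\mathcal U_{(j)}$ to $e_j$ are $O(\mathcal R)$ in $\|\cdot\|_*$.

**Step 2. Symmetrization.** Let $T=T(\mathcal U)$ be the matrix that maps a variation $dU$ to

$$q=(q_\kappa,q_v,q_B,q_p)=\big(d\kappa,\ \sqrt\rho\,dv,\ dB,\ dp/\sqrt{\gamma p}\big),$$

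and let $\mathbf S=(0,B,v,v\cdot B)$. Writing Godunov's form [10] of the equations in primitive variables gives

$$F_\xi'\,dU+\mathbf S\,dB_\xi=T^{-1}A_\xi T\,dU,$$

where, with the sound speed $c_s=\sqrt{\gamma p/\rho}$,

$$A_\xi q=v_\xi q+\Big(0,\ \ c_sq_p\,\xi+\frac{(B\cdot q_B)\xi-B_\xi q_B}{\sqrt\rho},\ \ \frac{(\xi\cdot q_v)B-B_\xi q_v}{\sqrt\rho},\ \ c_s\,\xi\cdot q_v\Big).$$

The matrix $A_\xi$ is symmetric, and $|A_\xi|\le3a(\mathcal U)|\xi|$. For the coordinate directions, (4.7) therefore gives $\tau|A_i|\le4\nu r$ when $h$ is small.

Put $q=Te$ and $q_l=Te_l$. The magnetic part of $e_l$ is divergence-free, so

$$\operatorname{div}\big(F'(\mathcal U)e_l\big)=\sum_i\partial_i\big(T^{-1}A_iq_l\big)-(e_l)_B\cdot\nabla\mathbf S .$$

The last term contributes $O(h\delta)$ to $e_j$ in $L^2$.

We claim that, as operators on $L^2$,

$$T\,\tilde\Pi G'\,T^{-1}=\Pi G'+O(h). \tag{5.5}$$

The values on $K$ depend only on a neighborhood of diameter $O(h)$, and these neighborhoods have bounded overlap. At a cost $O(h)$, we may thus replace $T$ by $T(x_K)$ and $\bar B_K$ by the exact field $B(x_K)$. After this replacement,

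$$\tilde\Pi f=Pf+(0,0,\beta,B(x_K)\cdot\beta),\qquad\beta=(\Pi f-Pf)_B .$$

The constant matrix $T(x_K)$ commutes with $P$ and $G'$ and leaves magnetic components unchanged. It maps $(0,0,\beta,B(x_K)\cdot\beta)$ to $(0,0,\beta,0)$. This proves (5.5).

Let $X=-\tau\sum_iG\,\partial_iA_i$, where $A_i$ acts first. For small $h$, its norm is at most $c\nu$ in all three norms. Combining (5.3)–(5.5) with Lemma 5.3 gives

$$q_j=Gq+X\sum_{l<j}\alpha_{jl}q_l+\zeta_j,\qquad\|\zeta_j\|_*\le cN^{-k}\Big(\|q\|_D+\sum_{l<j}\|q_l\|_D\Big)+C\mathcal R .$$

Induction on $j$ yields $\|q_j\|_D\le c\|q\|_D+C\mathcal R$. If $R$ is the stability polynomial of the Runge–Kutta method, it follows that

$$q_{s+1}=R(X)Gq+\zeta,\qquad\|\zeta\|_*\le cN^{-k}\|q\|_D+C\mathcal R. \tag{5.6}$$

**Step 3. Energy estimate.** By part 3 of Lemma 5.3, the skew-adjoint operator $X_0=(X-X^*)/2$ equals $X+O(h)$. Commuting all matrices to the left in $X^k$ gives

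$$\|X_0^kf\|\le c\nu^k\|Df\|+Ch\|f\| .$$

Since the method has order $2k-1$, we have $|R(iy)|^2\le1+cy^{2k}$ for real $|y|\le1$. Also, $\|Gq\|^2\le(Gq,q)=\|q\|^2-\|Dq\|^2$. For small $\nu$, the spectral theorem now gives

$$\|R(X)Gq\|^2\le(1+Ch)\|q\|^2-(1-c\nu^{2k})\|Dq\|^2 .$$

Moreover, $\|R(X)Gq\|_D\le c\|q\|_D$. From (5.6), (5.1) and Young's inequality we obtain

$$\|q_{s+1}\|^2\le(1+Ch)\|q\|^2-\|Dq\|^2+\big(c\nu^{2k}+cN^{-k}+\tfrac14\big)\|q\|_D^2+C\mathcal R^2 .$$

Choose $\nu_1$ and $N_1$, compatible with (4.7), so that $c\nu_1^{2k}+cN_1^{-k}\le\frac14$. As $\|q\|_D^2\le2\|Dq\|^2+2h\|q\|^2$, we conclude that

$$\|Te_{s+1}\|^2\le(1+Ch)\|Te\|^2+Ch^{2k+2}. \tag{5.7}$$

**Step 4. The local limiter.** Lemma 5.1 applies with $o=O(h)$. Hence $\Delta_z=O(h)$, and both $U^L$ and $U_z(1)$ equal $\mathcal U(z)+O(h)$ on $\Omega_z$. So (L1) and (L3) hold at $\theta=1$ for small $h$. Furthermore,

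$$\eta(U_z(1))-\eta(U^L)=(d+1)\,\eta'(\mathcal U(z))\cdot\Delta_z+O(h^2).$$

Since $\Delta_z$ has zero integral and $\varepsilon\tau/h^2\to\infty$, (L2) also holds at $\theta=1$. Thus all $\theta_z$ equal one, and

$$U^{n+1}=U^H-(1-\vartheta)(U^H-U^L),\qquad\|U^H-U^L\|\le Ch. \tag{5.8}$$

**Step 5. The factor $\vartheta$.** Constant solutions are reproduced exactly, so assume that $\mathcal U(0)$ is not constant. The mean and the total entropy of the exact solution are conserved. By strict convexity, the solution is then never constant, and $\|\nabla\mathcal U(t)\|$ has a positive lower bound on $[0,t_*]$. We show that, for each $\eta\in\mathcal H$,

$$\mathcal S_\eta(U^L)\le\mathcal S_\eta(U^n)-C^{-1}h^2,\qquad\mathcal S_\eta(U^H)\le\mathcal S_\eta(U^n)+Ch^2\delta. \tag{5.9}$$

For the first inequality, return to the proof of Theorem 3.3. Uniform convexity improves (3.6) by $C^{-1}Q_K|U^\flat-Q_KU^\flat|^2$. The unused surplus $\mathcal D_K/8$ in (3.8) improves the bound on $\eta(U^L)$ by $C^{-1}\mathcal D_K$. Near $K$, the function $U^n$ equals the linear Taylor polynomial of $\mathcal U$ up to $o(h)$. The first gain thus controls the gradient of $\mathcal U^\flat$, and the second controls the gradient of the magnetic field. Together they are at least $C^{-1}h^2|\nabla\mathcal U(x_K)|^2-o(h^2)$. Summing over $K$ proves the first inequality.

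For the second, put $V(t)=\eta'(\mathcal U(t))$. On each cell, $V$ is linear up to $O(h^2)$, and $e$ is a polynomial of degree $2k$ up to $O(h^{2k+1})$. Taylor expansion, the exactness of $Q_K$, (5.2) and $\delta\le h^2$ give

$$\mathcal S_\eta(U^n)=\int\eta(\mathcal U)+(V(t_n),e)+O(h^2\delta).$$

The analogous formula holds for $U^H$ at $t_{n+1}$. Since $h^{2k}\le h^2\delta$ for $k\ge3$,

$$\mathcal S_\eta(U^H)-\mathcal S_\eta(U^n)=(V(t_{n+1}),e_{s+1})-(V(t_n),e)+O(h^2\delta). \tag{5.10}$$

Test (5.3) with a uniformly smooth function $\chi$. Moment-free terms gain a factor $h^k$, and $G\chi=\chi+O(h^{2k})$ in $C^1$. With (5.4) we find

$$(\chi,e_j)=(\chi,e)+\tau\sum_{l<j}\alpha_{jl}\sum_i\big(F_i'(\mathcal U)^\top\partial_i\chi,\ e_l\big)+O(h^2\delta).$$

In particular, $(\chi,e_l)=(\chi,e)+O(h\delta)$ for every such $\chi$. So $e_l$ may be replaced by $e$ in the last sum. The weights add up to one, and hence (5.10) equals

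$$\tau\Big(\partial_tV+\sum_iF_i'(\mathcal U)^\top\partial_iV,\ e\Big)+O(h^2\delta).$$

This inner product vanishes. Indeed, (2.1) gives $\int\eta'(U)\cdot\operatorname{div}F(U)=0$ for all smooth admissible $U$ with $\operatorname{div}B=0$. Differentiating this identity at $\mathcal U$ shows that the inner product is zero for smooth $e$ with divergence-free magnetic part. Mollification extends this to our $e$, and (5.9) is proved.

By convexity, (5.9) implies $1-\vartheta\le C\delta$.

**Step 6. Conclusion.** By (5.8) and Step 5, $U^{n+1}-\mathcal U(t_{n+1})=e_{s+1}+O(h\delta)$ in $L^2$. The matrix $T$ changes by $O(h)$ in one step. With $E_n=\|T(\mathcal U(t_n))(U^n-\mathcal U(t_n))\|^2$, (5.7) therefore gives

$$E_{n+1}\le(1+Ch)E_n+Ch^{2k+2},\qquad E_0\le Ch^{2k+2}.$$

There are $O(1/h)$ steps, so Gronwall's inequality yields $E_{n+1}\le Ch^{2k+1}$. For small $h$ this restores the induction hypothesis and completes the proof. ∎

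## 6. Conclusions

For ideal MHD, local conservation, an exactly divergence-free field, pointwise positivity and fully discrete entropy stability are compatible. They can be achieved by an explicit scheme on unstructured meshes that provably converges at any prescribed order. The mechanism is the surplus of internal energy in (2.3).

The results have the following limits. We assumed a periodic domain and an ideal gas. At high order the total entropy inequalities are exact, but the cell inequalities are exact only for $\varepsilon=0$, whereas the error estimate requires $\varepsilon/h\to\infty$. The constant and the mesh threshold in that estimate depend on the solution, including its minimum pressure. The stencil widths and CFL numbers have not been optimized, and no computations are reported.

## Appendix A. Relativistic MHD

Let the speed of light be one and let $1<\gamma\le2$. Put $\Gamma=(1-|v|^2)^{-1/2}$, $u=\Gamma(1,v)$ and $\mathsf E=B\times v$. The conserved variables are $U=(D,m,B,E)$. Here $D=\rho\Gamma$, and $(E,m)$ is the time row of

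$$\mathbf T=\big(\rho+\pi\Lambda'(\pi)\big)\,u\otimes u+p\operatorname{diag}(-1,1,1,1)+\mathbf T_{em}(\mathsf E,B),$$

where $\mathbf T_{em}$ is the Maxwell stress-energy tensor. The fluxes are $Dv$, the spatial rows of $\mathbf T$, and $\xi\times\mathsf E$. The entropies are $\eta=-Dg(\kappa)$, and we write $\Sigma=\Gamma\pi=D\kappa$.

For $|v^*|<1$, $B^*\in\mathbb R^3$ and $\pi_*\ge0$, let $\mathsf E^*=B^*\times v^*$ and

$$\ell_*(U,\Sigma)=E-v^*\cdot m-\frac{D+\Lambda'(\pi_*)\Sigma}{\Gamma^*}+p_*-(B^*-v^*\times\mathsf E^*)\cdot\big(B-\tfrac12B^*\big).$$

Wu and Tang [24] proved that $U$ comes from a unique state with $\rho,p>0$ and $|v|<1$ if and only if $D>0$ and $\ell_*>0$ for all $v^*,B^*$ with $\pi_*=0$. We call such $U$ admissible.

Apply the scheme of Section 3.2 with $U^\circ=U$ and exact integrals. With the averages $\langle\cdot\rangle$ from the proof of Theorem 3.3, replace (3.3) by

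$$U^L=\hat U+\big(0,\ \langle\mathsf E\rangle\times\beta,\ \beta,\ \langle B\rangle\cdot\beta\big).$$

As before, this is a conservative update in $V_h$.

**Theorem A.1.** *Let $U\in V_h$ be pointwise admissible, with $\Gamma\le A$ and $|B|^2\le A^2\rho$. If $\tau\le\sigma r/2$ and $N\ge cA$ for a suitable $c$, then $U^L$ and its control values are admissible and satisfy (2.4). Hence (3.5) holds with $Q_K$ the exact cell average.*

*Proof.* Let $\chi=\Gamma\Gamma^*(1-v\cdot v^*)\ge1$. With contractions taken in the Minkowski metric, define the four-vectors

$$Z_1=\rho(\chi-1)u,\qquad Z_2=\pi\big(\chi\Lambda'(\pi)-\Lambda'(\pi_*)\big)u-(p-p_*)u^*,\qquad Z_3=-\mathbf T_{em}(\mathsf E-\mathsf E^*,B-B^*)\,u^*.$$

All three lie in the closed future light cone. This is clear for $Z_1$, and for $Z_3$ it is the dominant energy condition. In the rest frame of $u^*$, the two null components of $Z_2$ have the form

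$$\pi\big[\tfrac12(t^2+1)\Lambda'(\pi)-t\Lambda'(\pi_*)\big]-(p-p_*)\ \ge\ \frac{\pi\big(\Lambda'(\pi)^2-\Lambda'(\pi_*)^2\big)}{2\Lambda'(\pi)}-(p-p_*)$$

with $t>0$. The right side is nonnegative, because for $\gamma\le2$ the pressure is a convex function of $\Lambda'^2$ with derivative $\pi/(2\Lambda')$. For $\pi_*=0$ the displayed inequality is strict.

The sum $Z=Z_1+Z_2+Z_3$ has time component $\Gamma^*\ell_*(U,\Sigma)$. It is a constant vector plus a constant-coefficient combination of $\rho u$, $\pi u$, the rows of $\mathbf T$ and the rows of the dual Faraday tensor. To see this for $Z_3$, note that its cross term is $-(B\cdot B^*,\mathsf E\times B^*)$ in the rest frame of $u^*$. Since $\langle\xi\rangle=0$, $\langle B_\xi\rangle=0$ and $|\xi|\le\frac12$, we get

$$\Gamma^*\ell_*(\hat U,\langle w\Sigma\rangle)=\langle Z^0-\xi\cdot\vec Z\rangle\ge\tfrac12\langle Z^0\rangle. \tag{A.1}$$

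Here $Z_3^0=\Gamma^*q(\mathsf E-\mathsf E^*,B-B^*)$, where the quadratic form $q$ satisfies

$$2q(\mathsf E,B)=|\mathsf E|^2+|B|^2-2v^*\cdot(\mathsf E\times B)\ge\max\big\{|B-v^*\times\mathsf E|^2,\ (1-|v^*|)(|\mathsf E|^2+|B|^2)\big\}.$$

Let $\mathcal V$ be the variance of $(\mathsf E,B)$, and let $\bar q=q(\langle\mathsf E\rangle-\mathsf E^*,\langle B\rangle-B^*)$. Then $\langle Z_3^0\rangle/\Gamma^*\ge\bar q+\frac12(1-|v^*|)\mathcal V$. Passing from $\hat U$ to $U^L$ changes $\ell_*$ by

$$\beta\cdot\big[\langle B\rangle-B^*-v^*\times(\langle\mathsf E\rangle-\mathsf E^*)\big]\ge-\tfrac12\bar q-|\beta|^2 .$$

Consequently,

$$\ell_*(U^L,\langle w\Sigma\rangle)\ge\frac{\langle Z_2^0\rangle}{2\Gamma^*}+\Big[\frac{\langle D(\chi-1)\rangle}{2\Gamma^*}+\frac{1-|v^*|}4\,\mathcal V\Big]-|\beta|^2 .$$

If $\Gamma^*\le4A$, then $1-|v^*|\ge1/(32A^2)$. Otherwise $\chi\ge\Gamma^*/(2\Gamma)\ge2$, so $D(\chi-1)/\Gamma^*\ge\rho/4\ge|B|^2/(4A^2)$, while $\mathcal V\le2\langle|B|^2\rangle$. In both cases the bracket is at least $\mathcal V/(128A^2)$. The argument for (3.7) gives $|\beta|^2\le cN^{-2}\mathcal V$ for all values and control values.

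For $N\ge cA$ we therefore have $\ell_*(U^L,\langle w\Sigma\rangle)\ge0$, with strict inequality when $\pi_*=0$. As $D^L=\langle wD\rangle>0$, the state $U^L$ is admissible. Now choose the starred state to be that of $U^L$, so that $\ell_*(U^L,\Sigma(U^L))=0$. This gives $\Sigma(U^L)\ge\langle w\Sigma\rangle$, and Jensen's inequality yields (2.4). ∎

*Remark A.2.* The case $\xi=0$ of (A.1) shows that $\Sigma$ is concave in $U$. Hence $\mathcal G_0$ and the entropies are convex, and Theorem 4.1 carries over with $D$ in place of $\rho$. In contrast to the nonrelativistic case, the stencil width grows with the Lorentz factor and the magnetization. It remains independent of the pressure.
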